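\documentclass{epl2}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}

\title{Exact criteria for first order and re-entrant condensation of vibrationally dressed polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact criteria for condensation of vibrationally dressed polaritons}
\institute{}

\abstract{Molecular vibrations can make polariton condensation first order and re-entrant. The evidence for this has been numerical or variational. We derive exact criteria for both effects in the Holstein--Tavis--Cummings model. At zero temperature the condensate field cannot jump if the chemical potential is at least one vibrational quantum from the zero-phonon line, however large the Huang--Rhys parameter $S$. This threshold is sharp: at every smaller detuning a jump occurs for large $S$. For $S\le1$ the ground state has no jump at any detuning. At any fixed non-zero temperature, in contrast, large $S$ makes the transition first order at every detuning. Re-entrance needs neither soft modes nor large $S$, and we find the exact detuning above which a small temperature lowers the threshold of instability.}

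\begin{document}
\maketitle

\section{Introduction}

Strong coupling between excitons and cavity photons produces polaritons, which can condense into a single coherent mode~\cite{Kasprzak}. Organic microcavities show this at room temperature~\cite{KenaCohen,Plumhof,Daskalakis,Review}. In these materials an electronic transition also displaces the nuclei, and this dressing competes with the coupling to light. The simplest description of the competition is the Holstein--Tavis--Cummings model, in which each molecule is a two-level system with one vibrational mode.

The equilibrium phase diagram of this model was calculated by \'Cwik, Reja, Littlewood and Keeling~\cite{Cwik}. By numerical diagonalisation they found re-entrance for a soft mode with Huang--Rhys parameter $S=2$, and a first order transition for $S=6$. They explained the latter with a variational polaron ansatz~\cite{Silbey}, which gives a ground state jump near resonance when $S>27/8$. Later work has addressed polaron decoupling~\cite{Herrera,Wu}, exact states with one excitation~\cite{Zeb}, transport at finite density~\cite{Zeb2} and lasing~\cite{Strashko,Fowler}. First order superradiant transitions have also been related, for general matter systems, to the shape of the matter response curve~\cite{Hormann}.

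To our knowledge, these works leave open when the exact model has a first order transition. The polaron ansatz cannot decide this, since it is known to produce spurious jumps for a biased two-level system~\cite{Nazir,Bera}. A Landau expansion can establish a jump but cannot exclude one, as the jump may occur at large field. Excluding it requires control of the molecular response at all field strengths.

In this Letter we obtain such control at zero temperature. We first derive a condition, involving only the linear susceptibility, which rules out every jump. We then use it to establish re-entrance. Finally we treat large $S$, and show that the resulting threshold in detuning cannot be improved. No step truncates the vibrational states.

\section{Model}

We use the Hamiltonian of Ref.~\cite{Cwik}, with $\hbar=k_B=1$:
\begin{equation}
\hat H-\mu\hat L=(\omega_c-\mu)\hat\psi^\dagger\hat\psi+\sum_{n=1}^N\Big[\frac{\delta}{2}\sigma^z_n+g(\sigma^+_n\hat\psi+\text{H.c.})+\Omega\hat a_n^\dagger\hat a_n+\frac{\Omega\sqrt S}{2}\sigma^z_n(\hat a_n+\hat a_n^\dagger)\Big].
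\end{equation}
Here $\hat L$ counts excitations, $\mu<\omega_c$ is the chemical potential, and $S>0$. The detuning $\delta=\epsilon-\mu$ is measured from the zero-phonon line $\epsilon$. We set $\Omega=1$, restoring it in the main statements, and write $\beta=1/T$.

Replacing $\hat\psi$ by a complex number and integrating over it gives the partition function to within a factor $e^{\beta(\omega_c-\mu)}$, by the coherent state bounds of Hepp and Lieb~\cite{Hepp}. Mean-field theory for the photon is thus exact as $N\to\infty$ at fixed $g\sqrt N$. Let $\lambda=|\langle\hat\psi\rangle|/\sqrt N$ be the order parameter, $x=g\sqrt N\lambda$ and $u=x^2$. Each molecule is then described by the asymmetric Rabi model
\begin{equation}
h(x)=\frac\delta2\sigma^z+x\sigma^x+\hat a^\dagger\hat a+\frac{\sqrt S}{2}\sigma^z(\hat a+\hat a^\dagger).
\end{equation}
Its spectrum is even in both $x$ and $\delta$, so in derivations we take $\delta\ge0$. The equilibrium state minimises the free energy per molecule, measured from the normal state,
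\begin{equation}
F(u)=\frac uG-E_T(u),\qquad G=\frac{g^2N}{\omega_c-\mu},\qquad E_T(u)=T\ln\frac{\mathrm{Tr}\,e^{-\beta h(x)}}{\mathrm{Tr}\,e^{-\beta h(0)}}.
\end{equation}
At $T=0$ we write $E(u)$; this is the lowering of the ground state energy by the field. Since $|\partial_xE_T|\le1$, any minimum has $x\le G/2$.

The system is condensed for $G>G_c(T)$, where
\begin{equation}
\frac1{G_c(T)}=\sup_{u>0}\frac{E_T(u)}u\ \ge\ \chi_T,\qquad \chi_T=\frac{dE_T}{du}\Big|_{u=0}.
\label{Gc}
\end{equation}
If the inequality is strict, the transition is first order. If $E_T$ is strictly concave in $u$, then $F$ has a unique minimum for every $G$. In that case $G_c=1/\chi_T$, and $\lambda$ has no jump at the transition or within the condensed phase.

The susceptibility follows from the correlation function of the independent boson model~\cite{Mahan}:
\begin{equation}
\chi_T=\frac{1}{1+e^{-\beta\delta}}\int_0^\beta d\tau\,e^{-\delta\tau-S\phi(\tau)},\qquad
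\phi(\tau)=1-e^{-\tau}-\frac{2(\cosh\tau-1)}{e^\beta-1}.
\label{chi}
\end{equation}
At $T=0$ this becomes $\chi_0=\sum_{k\ge0}P_k/(|\delta|+k\Omega)$, with Franck--Condon weights $P_k=e^{-S}S^k/k!$.

\section{Continuous transition \& absence of jumps}

Our main result is the following. \emph{Suppose that $\delta\neq0$ and}
\begin{equation}
\frac1{\chi_0}>|\delta|+(S-1)\Omega .
\label{crit}
\end{equation}
\emph{Then $d^2E/du^2<0$ for all $u\ge0$. The ground state therefore condenses continuously at $G=1/\chi_0$, and $\lambda$ has no jump at any coupling. Condition~(\ref{crit}) holds for every $S$ if $|\delta|\ge\Omega$, and for every $\delta\ne0$ if $S\le1$.}

Since $|\delta|+S\Omega$ is the detuning of the vertical transition, Eq.~(\ref{crit}) asks that $1/\chi_0$ be less than one vibrational quantum below that detuning. We derive the result by reducing the ground state to a pair of differential equations, which we analyse first at small field and then at arbitrary field. Until the end of this section $\delta>0$.

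\subsection{Ground state equations}

Reversing the sign of the upper spin component turns $x\sigma^x$ into $-x\sigma^x$. For $x>0$ the kernel of $e^{-\beta h}$ in the position representation is then strictly positive. By the Perron--Frobenius theorem the ground state is non-degenerate, with positive components $\Psi_\downarrow,\Psi_\uparrow$ (compare Ref.~\cite{Hirokawa}). It is also non-degenerate at $x=0$, and so depends analytically on $x$~\cite{Kato}. Because $dE/dx=2\langle\Psi_\downarrow|\Psi_\uparrow\rangle>0$ and $E\sim x$ at large $x$, we may invert $E(u)$ to obtain $u(E)$ for all $E>0$.

We use the Bargmann representation, as in the exact solution of the Rabi model~\cite{Braak,Zhong}. With $\hat b=\hat a-\sqrt S/2$, the diagonal blocks of $h+\delta/2+S/4$ are $\hat b^\dagger\hat b$ and $\delta+(\hat b^\dagger+\sqrt S)(\hat b+\sqrt S)$, and the lowest eigenvalue is $-E$. Let $|0\rangle$ be the vacuum of $\hat b$, and define
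\begin{equation}
w(t)=\langle0|e^{-\sqrt S\,t\hat b}|\Psi_\downarrow\rangle,\qquad x\,v(t)=\langle0|e^{-\sqrt S\,t\hat b}|\Psi_\uparrow\rangle .
\end{equation}
These functions are entire. They are positive for real $t$, being overlaps of positive wavefunctions with Gaussians. We rescale them so that $w(0)=1$. Since $\hat b^\dagger\to-\sqrt S\,t$ and $\hat b\to-\partial_t/\sqrt S$, they obey
\begin{equation}
tw'+Ew=uv,\qquad [\delta+E+S(1-t)]v-(1-t)v'=w,
\label{pair}
\end{equation}
where a prime denotes $\partial_t$. Only $0\le t\le1$ will be needed.

\subsection{Small field}

Define
\begin{equation}
M_k=\int_0^1dy\,y^k(1-y)^{\delta-1}e^{-Sy},\qquad r_k=\frac{S^kM_k}{k!},
\end{equation}
so that $r_0=M_0=\chi_0$. The first of Eqs.~(\ref{pair}) gives $E=uv(0)$. Integrating the second then gives
\begin{equation}
E=u\int_0^1dt\,(1-t)^{\delta+E-1}e^{-St}w(t).
\label{Eint}
\end{equation}
At $u=0$ the regular solution is $w=1$ and $v=\int_0^1dy\,(1-y)^{\delta-1}e^{-S(1-t)y}=\sum_kr_kt^k$. Hence $w=1+u\sum_{k\ge1}r_kt^k/k+O(u^2)$. Inserting this in Eq.~(\ref{Eint}), and using $\partial_\delta M_0=-\sum_{k\ge1}M_k/k$, we find the exact Landau expansion
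\begin{equation}
F=\Big(\frac1G-\chi_0\Big)u+Uu^2+O(u^3),\qquad U=\sum_{k\ge1}\frac{M_k}{k}(r_0-r_k).
\label{Landau}
\end{equation}
Integration by parts gives
\begin{equation}
r_1=(\delta+S)r_0-1,\qquad (k+1)(r_k-r_{k+1})=S(r_{k-1}-r_k)+(1-\delta)r_k\quad(k\ge1).
\label{rec}
\end{equation}
The first relation shows that condition~(\ref{crit}) is equivalent to $r_1<r_0$. It therefore holds for $S\le1$, because $M_1<M_0$.

Next, $Sr_k$ is the average of $(1-s/S)^{\delta-1}\Theta(S-s)$, where $s$ is a sum of $k+1$ independent exponential variables of unit mean. For $\delta\ge1$ this function of $s$ is non-increasing and not constant. Thus $r_k$ decreases strictly with $k$, and condition~(\ref{crit}) holds for all $S$. For $\delta<1$, the second relation in Eq.~(\ref{rec}) shows by induction that $r_k$ decreases whenever $r_1<r_0$. In both cases condition~(\ref{crit}) implies $U>0$, which is the required concavity at $u=0$.

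\subsection{Arbitrary field}

Let a dot denote $\partial_E$ at fixed $t$, with $u=u(E)$. As $\dot u>0$, we must show that $\ddot u>0$ for all $E>0$. Write $\theta=t(1-t)$. Eliminating $v$ from Eqs.~(\ref{pair}) gives
\begin{equation}
(\theta Ww')'=W\big\{E[\delta+E+S(1-t)]-u\big\}w,\qquad W=t^E(1-t)^{\delta+E-1}e^{-St}.
\end{equation}
The expression in braces decreases with $t$, and $\theta Ww'$ vanishes at both ends of the interval. Hence $j=w'/w\ge0$. This function is smooth on $[0,1]$ and satisfies
\begin{equation}
\theta j'=\theta j(S-j)+[(\delta+E)t-(1+E)(1-t)]j+E[\delta+E+S(1-t)]-u .
\label{Ric}
\end{equation}
We differentiate this once and twice with respect to $E$. In terms of the positive weight $\rho=Ww^2$, the results are
\begin{align}
(\theta\rho\,\partial_Ej)'&=\rho\,[(2t-1)j+\delta+2E+S(1-t)-\dot u],\label{first}\\
(\theta\rho\,\partial_E^2j)'&=\rho\,[2XY-\ddot u],\label{second}
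\end{align}
where $X=1+t\,\partial_Ej$ and $Y=1-(1-t)\,\partial_Ej$. Since $\theta\rho$ vanishes at both ends, Eq.~(\ref{second}) integrates to
\begin{equation}
\ddot u\int_0^1\rho\,dt=2\int_0^1\rho\,XY\,dt .
\label{key}
\end{equation}
It is thus enough to show that $X$ and $Y$ are positive.

For this purpose introduce
\begin{equation}
\alpha=\frac Et+j,\qquad \gamma=\frac{\delta+E-1}{1-t}-j .
\end{equation}
Combining Eq.~(\ref{first}) with $\rho'/\rho=E/t-(\delta+E-1)/(1-t)-S+2j$ gives
\begin{equation}
[(1-t)\rho X]'=\rho\,(\alpha-\dot u),\qquad [t\rho Y]'=\rho\,(\dot u-S-\gamma).
\label{XY}
\end{equation}
Equation~(\ref{Ric}) can be rewritten as $\theta\alpha'=Q_\alpha(t;\alpha)$ or as $\theta\gamma'=Q_\gamma(t;\gamma)$, where
\begin{align}
Q_\alpha(t;z)&=\theta z(S-z)+[E-1+(\delta+1)t]z-u,\\
Q_\gamma(t;z)&=\theta z(z+S)-[1+E+(\delta-3)t]z+u-SE+(\delta-1)(1-St).
\end{align}

These equations limit how often $\alpha$ and $\gamma$ can cross a constant level $z$. If $y$ is either function, then $\theta(y-z)'=Q(t;z)+R(t)(y-z)$ with $R$ continuous on $(0,1)$. There is thus a positive integrating factor $I$ for which $[I(y-z)]'=IQ(t;z)/\theta$. On an interval where $Q(t;z)>0$, the function $y$ can cross $z$ at most once, and only upwards. Where $Q(t;z)<0$ it can cross at most once, and only downwards. Moreover $Q(t;z)$ is at most quadratic in $t$, so it changes sign at most twice.

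Suppose now that, at a given $E>0$, both of
\begin{equation}
A=(1+E)\dot u-u-(\delta+S-1),\qquad B=(\delta+E)\dot u-u
\end{equation}
are positive. We show that $X$ and $Y$ are then positive on $(0,1)$.

For $X$, take $z=\dot u$. We have $\alpha\to+\infty$ as $t\to0$. Also $Q_\alpha(1;\alpha(1))=0$ gives $\alpha(1)=u/(\delta+E)$, which is below $z$ since $B>0$. So $\alpha$ crosses $z$ once or three times. Three crossings would need $Q_\alpha$ to have the sign sequence $(-,+,-)$, whereas $Q_\alpha(1;z)=B>0$. There is therefore exactly one crossing. By Eq.~(\ref{XY}), $(1-t)\rho X$ first rises and then falls. It vanishes at both ends, so $X>0$.

For $Y$, take $z=\dot u-S$. Then $Q_\gamma(0;z)=-A<0$, and $Q_\gamma(0;\gamma(0))=0$ gives $\gamma(0)=z-A/(1+E)<z$. Suppose $\gamma$ crossed $z$ more than once. Then $Q_\gamma$ would have the sign sequence $(-,+,-)$, and $\gamma$ would end below $z$. The sign sequence makes $Q_\gamma$ strictly concave in $t$, so $z(z+S)=z\dot u>0$ and $z>0$. Ending below $z$ requires $\delta+E\le1$, since otherwise $\gamma\to+\infty$ as $t\to1$. But then $j\ge0$ gives $\gamma\le0<z$ everywhere, a contradiction. So $\gamma$ crosses $z$ at most once. By Eq.~(\ref{XY}), $t\rho Y$ rises from zero and changes direction at most once. It is positive near $t=1$, because $Y(1)=1$, and so $Y>0$.

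With Eq.~(\ref{key}), we have shown that $A,B>0$ implies $\ddot u>0$. The argument closes because
\begin{equation}
\dot A=(1+E)\ddot u,\qquad \dot B=(\delta+E)\ddot u .
\end{equation}
At $E=0$ we have $\dot u=1/\chi_0$, so $B>0$, while $A>0$ is precisely condition~(\ref{crit}). Both quantities increase for as long as both are positive, and so neither can have a first zero. Hence $\ddot u>0$ for all $E>0$, which completes the proof.

Two extensions follow. For $S\le1$, concavity passes to the limit $\delta=0$. It remains strict there, since $E(u)$ is analytic for $u>0$ and not linear. Thus \emph{for $S\le1$ the zero temperature phase diagram has no jump anywhere}. Also, a sum of concave functions is concave, so the absence of jumps survives any inhomogeneous broadening for which each molecule obeys Eq.~(\ref{crit}).

\section{Phase boundary \& Re-entrance}

We next raise the temperature. Let $\delta_*(S)$ be the root in $(0,\Omega)$ of
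\begin{equation}
\sum_{k\ge0}\frac{P_k}{k^2\Omega^2-\delta_*^2}=0 .
\label{dstar}
\end{equation}
The sum increases from $-\infty$ to $+\infty$ on this interval, so the root is unique.

\emph{Suppose $\delta\neq0$ and condition~(\ref{crit}) holds. For all sufficiently small $T>0$ the transition is continuous, with $G_c(T)<G_c(0)$ if $|\delta|>\delta_*$ and $G_c(T)>G_c(0)$ if $|\delta|<\delta_*$. In the first case there is a range of couplings for which cooling takes the system from normal to condensed and back to normal. In particular, this happens for every $S>0$ when $|\delta|\ge\Omega$.}

To show continuity, restrict attention to $G\le2/\chi_0$, so that $x\le1/\chi_0$. The ground level of $h(x)$ is separated from the rest of the spectrum by a uniform gap in a complex neighbourhood of the real interval $|x|\le1/\chi_0$~\cite{Kato}. There $E_T-E$ is analytic, even in $x$, and exponentially small as $T\to0$. By Cauchy's estimates, so are its first two derivatives in $u$. Thus $E_T$ is strictly concave on this range at low $T$, and $G_c(T)=1/\chi_T$.

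It remains to find the sign of $\chi_T-\chi_0$; this step does not need condition~(\ref{crit}). For $\delta\ge1$, applying $e^y\ge1+y$ to the thermal part of $\phi$ in Eq.~(\ref{chi}) gives
\begin{equation}
(1+e^{-\beta\delta})(\chi_T-\chi_0)\ge\frac{2Se^{-S}}{e^\beta-1}\int_0^\beta d\tau\,e^{-\delta\tau}(\cosh\tau-1)-\Big(\chi_0+\frac1\delta\Big)e^{-\beta\delta}.
\end{equation}
The first term is of order $e^{-\beta}$ for $\delta>1$, and of order $\beta e^{-\beta}$ for $\delta=1$. In both cases it dominates at low $T$, so $\chi_T>\chi_0$.

For $0<\delta<1$ we use the spectral form $\chi_T=\sum_{k,l}D_{kl}(p_{\downarrow k}-p_{\uparrow l})/(\delta+l-k)$. Here the $p$ are the thermal populations at $x=0$, and $D_{kl}$ are the squared vibrational overlaps, with $D_{k0}=D_{0k}=P_k$. The denominators are bounded away from zero, and vibrationally excited states have total population $e^{-\beta}$. Keeping $p_{\downarrow0}$ and $p_{\uparrow0}$ therefore gives
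\begin{equation}
\chi_T-\chi_0=\frac{2\delta}{e^{\beta\delta}+1}\sum_{k\ge0}\frac{P_k}{k^2-\delta^2}+O(e^{-\beta}),
\end{equation}
whose leading term changes sign at $\delta_*$.

For $\delta>\delta_*$, choose a small $T_1>0$ and $G$ between $G_c(T_1)$ and $G_c(0)$. The system is then normal near $T=0$ and condensed at $T_1$. The Golden--Thompson inequality gives $E_T\le T\ln\cosh\beta x\le\beta u/2$, so it is normal again for $T>G/2$. This establishes re-entrance.

Reference~\cite{Cwik} attributed re-entrance to thermally occupied vibrations, which is the mechanism found here for $\delta>\Omega$. For $\delta_*<\delta<\Omega$ the leading effect is different. It comes from thermally excited \emph{electronic} states, which emit into vibrational sidebands lying below the chemical potential.

These results can be put in terms of measured quantities. For $\mu<\epsilon$, the equation $\omega_c-\mu=g^2N\chi_0$ has a single root, the lower polariton energy~\cite{Zeb}. At $\delta=\Omega$ we have $\chi_0=(1-e^{-S})/S\Omega$. With $\Delta=\omega_c-\epsilon$, the lower polariton therefore lies at least one vibrational quantum below the zero-phonon line exactly when
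\begin{equation}
g^2N\ge\Omega\,(\Omega+\Delta)\,\frac{S}{1-e^{-S}} .
\label{exp}
\end{equation}
If this holds, the first transition met on raising $\mu$ at $T=0$ is continuous, and the system is re-entrant just below it. The soft mode of Ref.~\cite{Cwik} ($S=2$, $\Omega=0.05g\sqrt N$, $\Delta=2g\sqrt N$) satisfies Eq.~(\ref{exp}). So do stiff modes with $\Omega\sim g\sqrt N$ when $\Delta\le0$ and $S$ is moderate. A soft mode is thus not required for re-entrance to exist, although the shift of the boundary is exponentially small for $T\ll\Omega$.

\section{First order transitions at large $S$}

We finally show that the threshold $|\delta|=\Omega$ is sharp, and that it is special to zero temperature. \emph{Fix $\Omega$, $\delta$ and $T$, and let $S$ be sufficiently large. At $T=0$ the normal to condensed transition is first order if $0<|\delta|<\Omega$, and $\lambda$ jumps within the condensed phase if $\delta=0$. At $T>0$ the transition is first order for every $\delta$.}

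We bound $E_T$ from below at $x=S/2$, where the vibrational mode goes soft and its potential becomes quartic~\cite{Hwang}. We use an adiabatic trial state, as has been done for the unbiased Rabi ground state~\cite{Unanyan}. Write $\hat a=(q+ip)/\sqrt2$. Let $|s(q)\rangle$ be the real normalised lower eigenvector of $q\sqrt{S/2}\,\sigma^z+(S/2)\sigma^x$. It obeys $\langle\partial_qs|\partial_qs\rangle\le1/(2S)$, and its eigenvalue satisfies
\begin{equation}
-\frac S2\sqrt{1+\frac{2q^2}S}\le-\frac S2-\frac{q^2}2+\frac{q^4}{4S}.
\end{equation}
On states $\Phi(q)|s(q)\rangle$, the expectation of $h$ is therefore at most that of
\begin{equation}
\frac{p^2}2+\frac{q^4+1}{4S}-\frac{S+1}2+\frac\delta2\langle s|\sigma^z|s\rangle .
\end{equation}
For $\Phi$ we take the thermal ensemble of an oscillator of frequency $\nu$. The last term is odd in $q$ and averages to zero. The Gibbs variational principle then gives
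\begin{equation}
-T\ln\mathrm{Tr}\,e^{-\beta h(S/2)}\le-\frac{S+1}2+T\ln\Big(2\sinh\frac{\beta\nu}2\Big)+\frac1{4S}\Big[1+\frac{3\coth^2(\beta\nu/2)}{4\nu^2}\Big].
\end{equation}
The free energy at $x=0$ is $-S/4-\delta/2$ for $T=0$, and $-S/4+O(1)$ for $T>0$. Choosing $\nu=S^{-1/3}$ and $\nu=S^{-1/4}$ respectively, we find at $u=S^2/4$
\begin{equation}
\frac{E_T(u)}u\ge\frac1S+\frac1{S^2}\times
\begin{cases}
2(1-\delta)-O(S^{-1/3}),&T=0,\\
T\ln S-O(1),&T>0 .
\end{cases}
\label{large}
\end{equation}
On the other hand, Laplace's method applied to Eq.~(\ref{chi}) gives $\chi_0=1/S+(1-\delta)/S^2+O(S^{-3})$ for $\delta>0$, and $\chi_T=1/S+O(S^{-2})$ for $T>0$. The inequality in Eq.~(\ref{Gc}) is thus strict at large $S$, both for $T=0$ with $0<\delta<1$ and for $T>0$ with any $\delta$.

At $T=\delta=0$, the two parity sectors of $h+S/4$ are $\hat b^\dagger\hat b\pm x\hat\Pi$. Here $\hat\Pi=(-1)^{\hat a^\dagger\hat a}$, and $|\langle k|\hat\Pi|0\rangle|^2=P_k$ in the number basis of $\hat b$. Using $|0\rangle$ as a trial state bounds $E$ from below. For an upper bound, split a state into $|0\rangle$ and its complement, use $\|\hat\Pi\|=1$ on the complement, and complete the square. For $x<1$ this gives
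\begin{equation}
xe^{-S/2}\le E\le xe^{-S/2}+x^2\sum_{k\ge1}\frac{P_k}{k-x}.
\end{equation}
The lower bound shows that the system is condensed for all $G>0$. At $x=S^{-2}$ the upper bound gives $E/u\le1/S+1/S^2+O(S^{-3})$, which is less than the bound~(\ref{large}) at $x=S/2$. So $E(u)$ is not concave. If the minimum of $F$ moved continuously with $G$, it would pass through every $u>0$. The graph of $E$ would then have a supporting line at every point, and $E$ would be concave. The minimum must therefore jump.

Jumps are not confined to asymptotically large $S$. By Eq.~(\ref{Gc}), $U<0$ suffices, and Eq.~(\ref{Landau}) gives
\begin{equation}
U<M_0\sum_{k\ge0}\frac{P_k}{(\delta+k)^2}-\sum_{k=1}^4\frac{S^kM_k^2}{k\,k!}.
\end{equation}
For $S=5$ and $\delta=1/2$, the Poisson series give $M_0=0.23141$ and $0.08821$ for the first sum. Equation~(\ref{rec}) then gives $M_1,\dots,M_4=0.05455,\ 0.02463,\ 0.01513,\ 0.01094$. Hence $U<0.0205-0.0209<0$, and the transition is first order.

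The threshold has a simple heuristic interpretation, on which the proofs do not rely. At large $S$, an adiabatic treatment gives $F\simeq u(1/G-1/S\Omega)+(\Omega-|\delta|)(m-1)/2$, where $m=\sqrt{1-4u/(S\Omega)^2}$ is the magnitude of the inversion. The first term vanishes for all $u$ when $G=S\Omega$, so the second decides the order of the transition. The detuning contributes $-|\delta|m/2$, which favours a gradual onset. The vibrational frequency softens to $\Omega m$, and its zero-point energy favours a jump. The two balance at $|\delta|=\Omega$. This is a form of order by disorder~\cite{Villain}. At $T>0$ the entropy of the soft mode adds the logarithm in Eq.~(\ref{large}), which eventually overcomes any fixed detuning.

\section{Conclusion}

We have derived exact criteria for the order of polariton condensation with vibrationally dressed molecules. At zero temperature, vibrational coupling of some strength can make the condensate field jump if and only if $|\epsilon-\mu|<\Omega$. It cannot do so when the linear susceptibility obeys Eq.~(\ref{crit}), and never does so for $S\le1$. At any fixed non-zero temperature, sufficiently large $S$ gives a first order transition at every detuning. Where Eq.~(\ref{crit}) holds, Eq.~(\ref{dstar}) fixes the onset of low temperature re-entrance.

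Two questions remain open. We have placed the threshold value of $S$ for a ground state jump between $1$ and $5$, a range which contains the variational estimate $27/8$, but have not determined it. We have also proved continuity only at zero and sufficiently low temperature, and do not know whether it holds at all temperatures for $S\le1$.

\end{document}
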